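\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\X}{\mathscr X}
\newcommand{\Oc}{\mathscr O}
\newcommand{\Ac}{\mathscr A}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Nc}{\mathscr N}
\newcommand{\Vc}{\mathscr V}
\newcommand{\Qc}{\mathscr Q}
\newcommand{\Horb}{H_{\mathrm{orb}}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\euler}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
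\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Quadratic differentials and hyperk\"ahler orbifold products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the structure theorems of Fujiki, Verbitsky and Looijenga--Lunts for the cohomology ring of a hyperk\"ahler manifold hold for the Chen--Ruan ring of every projective hyperk\"ahler orbifold. The isotropy groups are arbitrary, and no crepant resolution is assumed to exist. In particular, the degree-two classes, twisted ones included, generate an orthogonal Lefschetz Lie algebra, and a spin group acts by ring automorphisms that mix twisted and untwisted sectors (Theorem~\ref{thm.main}). The main step holds for any projective orbifold: contraction with a bivector field is a second-order differential operator for the orbifold product (Theorem~\ref{thm.second}). We prove this by applying the residue theorem to a family of quadratic differentials built from derived moduli of twisted maps.

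As applications, we compare the orbifold ring with the cohomology of a terminalization, restrict the orbifold Betti numbers, and obtain a Hurwitz formula for symplectic reflections of abelian varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
Let $\X$ be a projective orbifold of dimension $2n$. We call $\X$ \emph{hyperk\"ahler} if it has no non-zero holomorphic $1$-forms and its holomorphic $2$-forms are the multiples of one symplectic form $\sigma$. Ruan \cite{Rua} conjectured that the orbifold cohomology ring $\Horb^*(\X)$ is the cohomology ring of any hyperk\"ahler resolution of the coarse space.

Such resolutions seldom exist. The isotropy groups must be generated by symplectic reflections \cite{Ver00}, and even among Weyl groups only types $A$, $B$ and $C$ are allowed \cite{GK}. One can still ask whether $\Horb^*(\X)$ has the structure of the cohomology ring of a hyperk\"ahler manifold when there is no manifold to compare it with.

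Our main result (Theorem~\ref{thm.main}) is that it does. The space $H^2=\Horb^2(\X)$, which includes the classes of all twisted sectors of codimension two, carries a non-degenerate quadratic form $q$, and
\[
\int_\X x^{\star 2n}=c\,q(x,x)^n\qquad(x\in H^2)
\]
for a constant $c\neq0$. The subring generated by $H^2$ is
\[
\Sym H^2\big/\big(x^{n+1}: q(x,x)=0\big).
\]
Every non-isotropic class has the hard Lefschetz property. The resulting $\mathfrak{sl}_2$-triples generate the Lie algebra $\so(H^2\oplus U)$, where $U$ is a hyperbolic plane, and $\Spin(H^2)$ acts on $\Horb^*(\X)$ by graded ring automorphisms. Thus the ring has continuous symmetries that do not respect its decomposition into sectors.

All of this follows from one identity, which needs no symplectic hypothesis. A bivector field on a projective orbifold induces one on each sector. Let $\Lambda$ denote contraction with it. Theorem~\ref{thm.second} states that
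\[
\Lambda(\alpha\star\beta)-\Lambda(\alpha)\star\beta-\alpha\star\Lambda(\beta)
\]
is a derivation of the orbifold product in each of $\alpha$ and $\beta$. On a manifold this is linear algebra at each point. On an orbifold it is not, since $\Lambda$ commutes with none of the restrictions, pushforwards and Euler classes that make up the product. For the symmetric square of a K3 surface, the identity already implies that $c_2=24$ (Example~\ref{exam.k3}).

Section~\ref{sec.appl} contains applications. The subring generated in degree two is isomorphic to the corresponding subring for any $\Q$-factorial terminalization of the coarse space (Corollary~\ref{cor.term}). In dimension four, $\dim H^2\le 23$ (Corollary~\ref{cor.betti}). Every sector of codimension two meets every sector of positive dimension (Corollary~\ref{cor.meet}). For quotients of abelian varieties, the Fujiki relation becomes a closed formula for factorizations into symplectic reflections (Corollary~\ref{cor.hurwitz}). We do not prove Ruan's conjecture itself: our comparison with a resolution covers only the subring generated in degree two.

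\subsection{Quadratic differentials}
Here is an outline of the proof of Theorem~\ref{thm.second}. The triple product is computed by degree-zero maps $f\colon\Cc\to\X$ from rational twisted curves with four markings. The derived moduli space of such maps has a conormal bundle with respect to its evaluation map, with fibers
\[
\Vc=H^0(\Cc,\omega^{\log}\otimes f^*\Omega_\X).
\]
A bivector pairs two elements of $\Vc$ to a quadratic differential on $\Cc$. Contracting the virtual class with this pairing gives a family of quadratic differentials with values in operators on cohomology.

The coefficient of $(dz/z)^2$ at a marking is the triple product with $\Lambda$ inserted at that marking. The coefficient at a node is the triple product with $\Lambda$ inserted between the two multiplications. By the residue theorem on $\overline M_{0,4}$, the three nodal coefficients and the four marked coefficients have the same sum. This seven-term relation is the definition of a second-order operator.

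\subsection{Connection to hyperk\"ahler geometry and other literature}
The orbifold product is due to Chen and Ruan \cite{CR}, and in algebraic geometry to Abramovich, Graber and Vistoli \cite{AGV}. Our starting point is its description by logarithmic traces, given by Edidin, Jarvis and Kimura \cite{EJK} following \cite{FG,JKK}.

For manifolds, Theorem~\ref{thm.main} is due to Fujiki \cite{Fuj}, Verbitsky \cite{Ver96} and Looijenga and Lunts \cite{LL}; see also \cite{Bog}. Bakker and Lehn \cite{BL} give the Fujiki relation and Verbitsky's subring for the ordinary cohomology of primitive symplectic varieties. The Lie algebra of intersection cohomology was computed by Felisetti, Shen and Yin \cite{FSY} when a symplectic resolution exists, and by Tighe \cite{Tig} for isolated singularities. These results do not involve twisted sectors. For the orbifolds resolved by Hilbert schemes of K3 surfaces and by generalized Kummer varieties, the complex form of Theorem~\ref{thm.main} follows from the known cases of Ruan's conjecture \cite{LS,FG,FTV}.

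Several ingredients are borrowed. The derivations $[\Lambda,L_x]$ are familiar on manifolds, where they are the actions of Kodaira--Spencer classes; see \cite{Tae}. The algebra of Section~\ref{sec.llv} is modeled on \cite{LL}. The orientation in Lemma~\ref{lem.orient} is that of \cite[Chapter 9]{GR} and \cite{HKR}; we include a proof of the compatibilities we need. Our quadratic differential is an analogue of the spin-two current of the $N=4$ topological string \cite{BV}.

\section{Background}

\noindent{\bf Conventions:} We work over $\C$. An \emph{orbifold} is a connected, smooth, separated Deligne--Mumford stack with trivial generic stabilizer. A separated Deligne--Mumford stack is called \emph{projective} if its coarse space is.

For a smooth projective stack $S$ we put $\Ac_S=\Sym(\Omega_S[1])$ and
\[
H(S)=H^*(S,\Ac_S)=\bigoplus_{i,j}H^j(S,\Omega^i_S).
\]
We identify $H(S)$ with $H^*(S,\C)$ by Hodge theory, with the usual powers of $2\pi\sqrt{-1}$, so that products, Gysin maps and Chern classes correspond. The Koszul sign rule is used throughout.

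\subsection{The orbifold product}
Let $\X$ be a projective orbifold with tangent bundle $\T$. Write $I$ for its inertia stack and $\iota\colon I\to I$ for inversion. The connected components of $I$ are the \emph{sectors}.

Suppose that an automorphism $m$ of finite order acts on a bundle $V$, with eigenbundle $V_a$ for the eigenvalue $\exp(2\pi\sqrt{-1}a)$, $0\le a<1$. Its \emph{logarithmic trace} is $L(m)(V)=\sum aV_a$. The rank of $L(m)(\T)$ is the \emph{age} of the sector of $m$.

The stack $I\times_\X I$ parametrizes triples $\mathbf m=(m_1,m_2,m_3)$ of automorphisms of a point with $m_1m_2m_3=1$. It has evaluation maps $e_1,e_2,e_3$ to $I$, and we put $\mu=\iota e_3$. By \cite{EJK}, the product on $\Horb^*(\X)=H(I)$ is
\begin{equation}\label{eq.product}
\alpha\star\beta=\mu_*\big(e_1^*\alpha\cdot e_2^*\beta\cdot\euler(\T^{tw})\big),
\end{equation}
where $\euler$ is the Euler class and
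\begin{equation}\label{eq.tw}
\T^{tw}=\sum_i L(m_i)(\T)+\T^{\mathbf m}-\T .
\end{equation}
The same formulas, with longer tuples, compute products of more factors.

The product is associative, supercommutative and defined over $\Q$. It is bigraded if a class of type $(i,j)$ on a sector of age $a$ is placed in $\Horb^{i+a,j+a}$. Let $\int_\X$ denote the integral of the untwisted component. Then
\begin{equation}\label{eq.pairing}
\int_\X\alpha\star\beta=\int_I\alpha\cdot\iota^*\beta,
\end{equation}
and this pairing is perfect.

\subsection{Bivectors}
A skew form $\beta$ on a vector bundle $V$ defines an even, $\Oc$-linear contraction operator $\partial_\beta$ on $\Sym(V[1])$, which lowers the polynomial degree by two. In particular, a bivector field $\pi_S\in H^0(S,\bigwedge^2T_S)$ on a smooth projective stack acts on $\Ac_S$. We write $\Lambda_S$ for the induced operator on $H(S)$.

\begin{defi}\label{def.lambda}
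Let $\pi$ be a bivector field on $\X$. The bundle $\Omega_I$ is the invariant summand of $\Omega_\X|_I$, so $\pi$ restricts to a skew form $\pi_I$ on $\Omega_I$. We put $\Lambda=\Lambda_I$. This is an operator of bidegree $(-2,0)$ on $\Horb^*(\X)$ which preserves each sector.
\end{defi}

Note that $\pi_I$ is invariant under $\iota$.

\section{Derived correspondences}\label{sec.corr}

\noindent{\bf Background hypotheses.} In this section stacks are derived Deligne--Mumford stacks, and fiber products and pushforwards are derived. The letters $S$, $T$ and $T'$ denote smooth projective stacks.

\subsection{Orientations}
We call a representable, unramified, quasi-smooth morphism $\varphi\colon M\to P$ a \emph{virtual immersion}. \'Etale locally it is the derived zero locus of $d$ functions. Its cotangent complex is $\Nc[1]$, where the conormal bundle $\Nc$ has rank $d$. Put $\langle\Nc\rangle=\Sym^d(\Nc[1])$.

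On the \'etale site of $M$, put
\[
\varphi^!\Oc=R\mathscr{H}om_{\varphi^{-1}\Oc_P}(\Oc_M,\varphi^{-1}\Oc_P).
\]
Since $\Oc_M$ is perfect over $\varphi^{-1}\Oc_P$, this complex commutes with base change and is multiplicative under composition. If $\varphi$ is finite, there is a trace $\tr_\varphi\colon\varphi_*\varphi^!\Oc\to\Oc_P$ with the same two compatibilities.

When $M$ is the zero locus of a section of a vector bundle, the Koszul complex trivializes $\varphi^!\Oc\otimes\langle\Nc\rangle$. We choose signs so that this trivialization is multiplicative in direct sums and gives the usual class of a smooth divisor.

We write $D_MP\to\A^1$ for the deformation to the normal bundle \cite[Theorem 1.3]{Kha}, \cite{HKR}. It is $\Gm$-equivariant, is functorial in $\varphi$, and commutes with base change in $P$. It receives a virtual immersion from $M\times\A^1$, whose fiber at $t=1$ is $\varphi$ and whose fiber at $t=0$ is the zero section of the normal bundle.

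\begin{lemma}\label{lem.orient}
For each virtual immersion $\varphi$ there is a trivializing section $\nu_\varphi$ of $\varphi^!\Oc\otimes\langle\Nc\rangle$ with the following properties.
\begin{enumerate}
\item[(i)] It commutes with base change.
\item[(ii)] For a zero locus it is the Koszul trivialization.
\item[(iii)] For virtual immersions $M\xrightarrow{\varphi}M'\xrightarrow{\psi}P$, we have $\nu_{\psi\varphi}=\varphi^*\nu_\psi\cdot\nu_\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the line bundle to be trivialized for $M\times\A^1\to D_MP$. If $f_1,\dots,f_d$ are local equations for $M$, then $f_1/t,\dots,f_d/t$ are local equations for $M\times\A^1$. They give a local $\Gm$-invariant trivialization of $\lambda$. Hence restriction to $t=0$ identifies the sheaf of invariant sections of $\lambda$ with $\lambda|_{t=0}$. Extend the Koszul trivialization of $\lambda|_{t=0}$ invariantly, and let $\nu_\varphi$ be its value at $t=1$. Property (i) is immediate.

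If $M$ is the zero locus of $s$, then $M\times\A^1$ is the zero locus of $s/t$. The Koszul trivialization of the latter is invariant, which proves (ii).

The two sides of (iii) differ by a unit on $M$. Form the same unit for the virtual immersions
\[
M\times\A^1\to D_MM'\to D_MP .
\]
By (i), it is a $\Gm$-invariant function on $M\times\A^1$, so it is independent of $t$. At $t=1$ it is the original unit. At $t=0$ the two maps are the zero section of a vector bundle and the inclusion of that bundle in a larger one. This situation is pulled back from the classifying stack of a parabolic group. There everything is smooth and classical, so the unit may be computed locally. It equals $1$ by (ii).
\end{proof}

If $P$ is smooth and projective and $\varphi$ is finite, we may apply $\langle\Nc\rangle\to\varphi^*\Ac_P$ and then the trace to $\nu_\varphi$. The result is a class $\operatorname{cl}(M)\in H^{d,d}(P)$.

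\begin{lemma}\label{lem.virtual}
Suppose in addition that the classical truncation $W$ of $M$ is smooth. Let $\varphi_0\colon W\to P$ be the restriction of $\varphi$, let $N$ be its normal bundle, and let $R=(\Nc^*|_W)/N$ be the obstruction bundle of $M$. Then $\operatorname{cl}(M)=\varphi_{0*}\euler(R)$.
\end{lemma}

\begin{proof}
Put $\widetilde P=D_WP$, which is smooth over $\A^1$. Let $\widetilde M\to\widetilde P$ be the pullback of $M\times\A^1\to D_MP$. Its truncation is $W\times\A^1$ and its fiber at $t=1$ is $\varphi$. Its fiber at $t=0$ is the zero locus, in the total space of $N$, of the section given by $N\subset\Nc^*|_W$.

Let $\gamma\in H(P)$ have type complementary to $(d,d)$. Pull it back to $\widetilde P$ and multiply by the orientation of $\widetilde M$. This gives a class of top degree in the relative Hodge cohomology of $\widetilde P$ with supports in $W\times\A^1$, computed on the \'etale site of $W\times\A^1$. Since $W$ is proper, we can integrate along the fibers. The result is a $\Gm$-invariant polynomial in $t$, hence a constant. Its value at $t=1$ is $\int_P\gamma\cdot\operatorname{cl}(M)$.

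At $t=0$ the class $\gamma$ is pulled back from $W$. Scaling the extension class of
\[
0\to N\to\Nc^*|_W\to R\to0
\]
to zero and repeating the argument, we may assume that this sequence splits. The zero locus then factors as $W'\to W\to N$, where $W'$ is the derived self-intersection of the zero section of $R$. By Lemma~\ref{lem.orient}(i), the class of $W'$ in $H(W)$ is $\euler(R)$. By Lemma~\ref{lem.orient}(iii), the constant is therefore $\int_W\varphi_0^*\gamma\cdot\euler(R)$. The lemma follows by Poincar\'e duality.
\end{proof}

\subsection{Correspondences with an insertion}
A \emph{correspondence} from $S$ to $T$ is a diagram $S\xleftarrow{e}M\xrightarrow{\mu}T$ in which $\mu$ is a finite virtual immersion. Put
\[
\Vc=e^*\Omega_S\times_{\LL_M}\mu^*\Omega_T,
\]
with projections $u\colon\Vc\to e^*\Omega_S$ and $v\colon\Vc\to\mu^*\Omega_T$. If $\Nc$ is the conormal bundle of $\mu$, then $\Vc$ is a vector bundle which fits into an exact sequence
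\[
0\to\Nc\to\Vc\xrightarrow{u}e^*\Omega_S\to0 .
\]
There is therefore a canonical map
\[
\theta\colon\langle\Nc\rangle\otimes e^*\Ac_S\to\Sym(\Vc[1]),\qquad \nu\otimes\alpha\mapsto\nu\,\tilde\alpha,
\]
where $\tilde\alpha$ is any local lift of $\alpha$. We also write $v$ for the induced map of symmetric algebras.

Here and below, constructions with bundles and bundle maps are pulled back from a smooth classical stack parametrizing such data. They may therefore be defined and compared in local frames.

\begin{defi}
For a skew form $\beta$ on $\Vc$, define operators $H(S)\to H(T)$ by
\begin{align*}
[M](\alpha)&=\tr_\mu\big(v\,\theta(\nu_\mu\otimes e^*\alpha)\big),\\
[M,\beta](\alpha)&=\tr_\mu\big(v\,\partial_\beta\,\theta(\nu_\mu\otimes e^*\alpha)\big).
\end{align*}
The second operator depends linearly on $\beta$.
\end{defi}

\begin{prop}\label{prop.corr}
Let $\pi_S$ and $\pi_T$ be bivector fields on $S$ and $T$.
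\begin{enumerate}
\item[(i)] We have $[M,u^*\pi_S]=[M]\circ\Lambda_S$ and $[M,v^*\pi_T]=\Lambda_T\circ[M]$.
\item[(ii)] Let $M_1$ be a correspondence from $S$ to $T$, let $M_2$ be one from $T$ to $T'$, and put $M=M_1\times_TM_2$. Then $\Vc=\Vc_1\times_{\Omega_T}\Vc_2$. If $w\colon\Vc\to\Omega_T$ is the projection, then
\[
[M]=[M_2]\circ[M_1],\qquad[M,w^*\pi_T]=[M_2]\circ\Lambda_T\circ[M_1].
\]
\item[(iii)] If the truncation $W$ of $M$ is smooth, with obstruction bundle $R$, then
\[
[M](\alpha)=(\mu|_W)_*\big((e|_W)^*\alpha\cdot\euler(R)\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The form $u^*\pi_S$ has $\Nc$ in its kernel, so contracting $\nu\tilde\alpha$ with it amounts to contracting $\alpha$ with $\pi_S$. Also $v\,\partial_{v^*\pi_T}=\partial_{\pi_T}v$, and $\partial_{\pi_T}$ commutes with the trace because it is $\Oc_T$-linear. This proves (i).

In (ii), the complex $\LL_M$ is the pushout of $\LL_{M_1}$ and $\LL_{M_2}$ under $\Omega_T$, which gives the formula for $\Vc$. The map $\mu$ is a base change of $\mu_1$ followed by $\mu_2$, so $\nu_\mu=\nu_{\mu_2}\nu_{\mu_1}$ by Lemma~\ref{lem.orient}. There is an exact sequence
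\[
0\to\Nc_2\to\Vc\to\Vc_1\to0,
\]
and $w^*\pi_T$ is the pullback of the form $v_1^*\pi_T$ on $\Vc_1$. As in (i), we obtain
\[
v\,\partial_{w^*\pi_T}\,\theta(\nu_2\nu_1\otimes\alpha)
=v_2\,\theta_2\big(\nu_2\otimes\partial_{\pi_T}v_1\theta_1(\nu_1\otimes\alpha)\big).
\]
The same equality holds with both contractions omitted. Now apply the traces, and use their compatibility with base change and composition.

For (iii), regard $(e,\mu)\colon M\to S\times T$ as a correspondence from a point to $S\times T$. It is the composite of the diagonal $\Delta\colon S\to S\times S$ with the correspondence $S\times M$ from $S\times S$ to $S\times T$. By (ii) and Lemma~\ref{lem.virtual},
\[
(\id\otimes[M])(\Delta_*1)=(e|_W,\mu|_W)_*\euler(R).
\]
So the right-hand side is the kernel of the operator $[M]$, as claimed.
\end{proof}

\begin{remark}\label{rem.family}
Let $B$ be a smooth projective curve, and let
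\[
B\times S\leftarrow M\to B\times T
\]
be a correspondence over $B$. Define $\Vc$ with relative differentials, and let $\beta$ be a skew form on $\Vc$ with values in a vector bundle $\Qc$ on $B$. The same formula defines
\[
[M,\beta]\colon H(S)\to H^*(B\times T,\Qc\boxtimes\Ac_T)\to H^0(B,\Qc)\otimes H(T),
\]
where the second map is the K\"unneth projection. By base change, its value at $y\in B$ is $[M_y,\beta_y]$.
\end{remark}

\section{Quadratic differentials and the orbifold product}\label{sec.quad}

\noindent{\bf Background hypotheses.} In this section $\X$ is any projective orbifold and $\pi$ is any bivector field on $\X$. We fix $r\ge2$ divisible by the orders of all isotropy groups, and identify $I$ with the stack of maps $B\boldsymbol\mu_r\to\X$. This mapping stack has trivial derived structure.

\subsection{The correspondence of a twisted curve}
Let $p\colon\Cc\to B$ be a family of balanced twisted curves \cite{AGV} over a point or a smooth projective curve. We assume that the coarse fibers are stable of genus zero with $l$ markings, that all markings and nodes have index $r$, and that the marking gerbes $\Sigma_1,\dots,\Sigma_l$ are trivialized.

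Let $M$ be the degree-zero part of the derived stack of maps from the fibers of $p$ to $\X$ \cite{HLP}. These are the maps which are constant on coarse spaces; we do not require them to be representable. Write $f$ for the universal map and $e_i\colon M\to B\times I$ for the evaluation maps.

The line bundle $\omega^{\log}=\omega_{\Cc/B}(\sum\Sigma_i)$ is pulled back from the coarse curve. At a marking, or on a branch at a node, it is trivialized by $dz/z$, where $z$ is a coarse local coordinate.

\begin{lemma}\label{lem.moduli}
The maps $e=(e_1,\dots,e_{l-1})$ and $\mu=\iota e_l$ make $M$ a correspondence from $I^{l-1}$ to $I$ over $B$. We have
\[
\Vc=p_*(\omega^{\log}\otimes f^*\Omega_\X),\qquad u=(\res_1,\dots,\res_{l-1}),\qquad v=-\res_l,
\]
where $\res_i$ is the residue at $\Sigma_i$. If $l=3$ and $B$ is a point, then $[M]$ is the orbifold product.
\end{lemma}

\begin{proof}
\'Etale locally on the coarse space, write $\X=[Y/\Gamma]$ with $Y$ affine and $\Gamma$ an isotropy group. A degree-zero map consists of a $\Gamma$-torsor on the curve and a locally constant equivariant map from the torsor to $Y$. So the truncation of $M$ is the quotient by $\Gamma$ of the space of pairs consisting of a torsor framed at $\Sigma_l$ and a point of $Y$ fixed by its monodromy.

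The space of framed torsors is \'etale and separated over $B$. Since the exponent of $\Gamma$ divides $r$, each fiber has exactly $|\Gamma|^{l-1}$ points, also when the curve is nodal. The space is therefore finite over $B$, and it follows that $\mu$ is representable and finite.

The tangent complex of $\mu$ is $p_*(f^*\T(-\Sigma_l))$. On a fiber, the sections of $f^*\T$ are the tangent vectors invariant under monodromy, so a section vanishing on $\Sigma_l$ is zero. Hence the tangent complex is a vector bundle in degree one, and $\mu$ is a virtual immersion.

By Serre duality, $\LL_{M/B}=p_*(\omega_{\Cc/B}\otimes f^*\Omega_\X)[1]$. The dual of restriction to the markings is the second map in the residue triangle
\[
p_*(\omega^{\log}\otimes f^*\Omega_\X)\xrightarrow{\res}\bigoplus_ie_i^*\Omega_I\to\LL_{M/B}.
\]
This identifies $\Vc$, $u$ and $v$.

If $l=3$, the truncation is $I\times_\X I$ and the obstruction bundle is $R^1p_*f^*\T$. For a representation $E$ of $\langle\mathbf m\rangle$, orbifold Riemann--Roch gives
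\[
\dim H^1(\Cc,E)=\sum_i\operatorname{rk}L(m_i)(E)+\dim E^{\mathbf m}-\dim E .
\]
Applied to the isotypic components of $\T$, this shows that the obstruction bundle has the class \eqref{eq.tw}, as in \cite{JKK}. Proposition~\ref{prop.corr}(iii) now gives \eqref{eq.product}.
\end{proof}

\begin{defi}
Let $\Qc=p_*\big((\omega^{\log})^{\otimes2}\big)$ be the bundle of quadratic differentials on $B$. Multiplying sections and applying $f^*\pi$ gives a skew form
\[
\beta\colon\textstyle\bigwedge^2\Vc\to\Qc\otimes\Oc_M .
\]
\end{defi}

If $s$ is a marking, or a node of a fiber, let $\Res_s$ be the functional on $\Qc$ which takes the coefficient of $(dz/z)^2$ at $s$. Restriction to $s$ is compatible with products, so
\begin{equation}\label{eq.resbeta}
\Res_s\circ\,\beta=\res_s^*\pi_I .
\end{equation}
At a node, $\res_s$ is defined up to sign, and the sign does not affect \eqref{eq.resbeta}.

\subsection{A residue identity}
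Now let $l=4$. The stack of twisted curves as above is proper, quasi-finite and surjective over $\overline M_{0,4}$ \cite{Ols}. We may therefore choose a family over a connected smooth projective curve $B$ for which the classifying map $\rho\colon B\to\overline M_{0,4}$ is finite. Let $k_y$ be the ramification index of $\rho$ at $y$.

\begin{lemma}\label{lem.residue}
Let $\kappa\in H^0(B,\Qc)$. For each $y$ with $\Cc_y$ nodal, let $n_y$ be the value of $\Res$ on $\kappa(y)$ at the node. The functions $\Res_i\kappa$ are constant, and
\[
\sum_yk_y\,n_y=\deg\rho\cdot\sum_{i=1}^4\Res_i\kappa .
\]
\end{lemma}

\begin{proof}
The functions $\Res_i\kappa$ are regular on $B$, hence constant. Put the markings at $0,1,t,\infty$, where $t$ is the rational function $\rho$, and call the four constants $a_0,a_1,a_t,a_\infty$. Then
\[
\kappa=g(z)\,dz^2,\qquad g(z)=\sum_{x\in\{0,1,t\}}\Big(\frac{a_x}{(z-x)^2}+\frac{c_x}{z-x}\Big),
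\]
where the $c_x$ are rational functions on $B$ which are regular away from the nodal fibers. Expanding at $z=\infty$ gives
\begin{equation}\label{eq.infty}
a_\infty=a_0+a_1+a_t+c_1+tc_t .
\end{equation}

Suppose $t(y)=0$. Integrating $zg(z)\,dz$ over $|z|=1/2$ and passing to the limit gives $n_y=a_0+a_t+\lim tc_t$. Likewise, if $t(y)=1$, then $n_y=a_1+a_t+\lim(t-1)c_t$. If $t(y)=\infty$, we integrate over $|z|=2$ and use \eqref{eq.infty} to get
\[
n_y=a_0+a_1+\lim c_1=a_\infty-a_t-\lim tc_t .
\]
So in the three cases, the residue at $y$ of the $1$-form $c_t\,dt$ is
\[
k_y(n_y-a_0-a_t),\qquad k_y(n_y-a_1-a_t),\qquad k_y(n_y-a_\infty+a_t).
\]
The form has no other poles, and its residues sum to zero.
\end{proof}

\subsection{The second-order identity}

\begin{thm}\label{thm.second}
Let $\X$ be a projective orbifold with a bivector field $\pi$. Then $\Lambda$ is a differential operator of order at most two on $\Horb^*(\X)$. That is, for homogeneous classes $\alpha_1,\alpha_2,\alpha_3$,
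\begin{align*}
&\Lambda(\alpha_1\star\alpha_2)\star\alpha_3+\alpha_1\star\Lambda(\alpha_2\star\alpha_3)\pm\Lambda(\alpha_1\star\alpha_3)\star\alpha_2\\
&\qquad=\Lambda(\alpha_1\star\alpha_2\star\alpha_3)+\Lambda(\alpha_1)\star\alpha_2\star\alpha_3\\
&\qquad\qquad+\alpha_1\star\Lambda(\alpha_2)\star\alpha_3+\alpha_1\star\alpha_2\star\Lambda(\alpha_3),
\end{align*}
where $\pm$ is the sign for exchanging $\alpha_2$ and $\alpha_3$.
\end{thm}

\begin{proof}
By Remark~\ref{rem.family} and Lemma~\ref{lem.moduli}, our family defines an element
\[
\kappa=[M,\beta](\alpha_1\otimes\alpha_2\otimes\alpha_3)\in H^0(B,\Qc)\otimes H(I).
\]
By \eqref{eq.resbeta}, $\Res_s\kappa(y)$ is the image of $\alpha_1\otimes\alpha_2\otimes\alpha_3$ under $[M_y,\res_s^*\pi_I]$.

Suppose that the node of $\Cc_y$ separates the markings $i,j$ from the markings $k,4$. Then $\Cc_y$ is obtained by gluing two three-pointed curves along $B\boldsymbol\mu_r$. The gluing inverts $\boldsymbol\mu_r$, because the node is balanced. Let $M_3$ be the correspondence of the three-pointed curve. After reordering the inputs, $M_y$ is the composite of the correspondence $M_3\times I$ from $I^3$ to $I^2$ with the correspondence $M_3$ from $I^2$ to $I$.

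Under Serre duality, the fiber product description of $\Vc$ in Proposition~\ref{prop.corr}(ii) comes from the normalization sequence. It says that a section of $\omega^{\log}\otimes f^*\Omega_\X$ is a pair of sections on the two components with opposite residues at the node. Hence the first component of $w\colon\Vc\to\Omega_{I^2}$ is the residue at the node, up to sign.

Apply Proposition~\ref{prop.corr}(ii) with the bivector $\pi_I$ on the first factor of $I^2$. It shows that $[M_y]$ is the triple product and that
\[
n_y=\pm\Lambda(\alpha_i\star\alpha_j)\star\alpha_k,
\]
with the sign of the reordering. Thus the three boundary points of $\overline M_{0,4}$ give the three terms on the left.

The constants $\Res_i\kappa$ may be computed on any nodal fiber. By Proposition~\ref{prop.corr}(i), they are the four terms on the right. The theorem now follows from Lemma~\ref{lem.residue} after division by $\deg\rho$.
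\end{proof}

\section{The orbifold ring of a hyperk\"ahler orbifold}\label{sec.llv}

\noindent{\bf Background hypotheses.} From now on $\X$ is a projective hyperk\"ahler orbifold of dimension $2n>0$ with symplectic form $\sigma$. We write $H=\Horb^*(\X)$ and $b=\dim H^2$, and we omit $\star$ from products. Multiplication by $x$ is denoted $L_x$, and $h$ is the operator equal to $k-2n$ on $H^k$.

\subsection{Derivations}
Each sector is symplectic, and a sector of dimension $2m$ has age $n-m$. Hence $H^{4n}$ is one-dimensional and
\[
H^2=\C\sigma\oplus H^{1,1}\oplus\C\bar\sigma .
\]
Here $H^{1,1}$ is spanned by $H^{1,1}(\X)$ and the units $1_Z$ of the sectors $Z$ of codimension two. Since $\X$ is projective, $b\ge3$.

Take $\pi$ to be the inverse of $\sigma$, scaled so that $\Lambda\sigma=n$. On each sector, $\pi_I$ is then the inverse of the restriction of $\sigma$, with the same scaling. By symplectic linear algebra,
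\[
[L_\sigma,\Lambda]=i-n\quad\text{on }H^{i,j},
\]
so $L_\sigma$ and $\Lambda$ generate a copy of $\mathfrak{sl}_2$. Their complex conjugates $L_{\bar\sigma}$ and $\bar\Lambda$ generate a second copy.

The two copies commute. Indeed, $\Lambda$ comes from an $\Oc$-linear map, so it commutes with multiplication by $\bar\sigma\in H^2(\Oc_\X)$. By conjugation, $\bar\Lambda$ commutes with $L_\sigma$. It also preserves $i$, and so it commutes with $\Lambda$.

\begin{defi}\label{def.q}
Let $q$ be the symmetric bilinear form on $H^2$ for which $\sigma$ and $\bar\sigma$ are isotropic and orthogonal to $H^{1,1}$, $q(\sigma,\bar\sigma)=1$, and
\[
\Lambda(xy)=q(x,y)\,\bar\sigma\qquad(x,y\in H^{1,1}).
\]
We identify $\bigwedge^2H^2$ with a space of skew operators by
\[
(x\wedge y)(z)=q(y,z)x-q(x,z)y .
\]
\end{defi}

\begin{lemma}\label{lem.group}
The form $q$ is real and non-degenerate, and for $x,y\in H^{1,1}$,
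\begin{equation}\label{eq.q}
q(x,y)\int_\X(\sigma\bar\sigma)^n=n\int_\X xy\,(\sigma\bar\sigma)^{n-1}.
\end{equation}
There is a group $\mathscr G$ of graded ring automorphisms of $H$ which preserves $\int_\X$ and whose image in $\operatorname{GL}(H^2)$ is $\SO(H^2,q)$.
\end{lemma}

\begin{proof}
For $x\in H^{1,1}$ we have $\Lambda x=0$. Theorem~\ref{thm.second} with $\alpha_1=x$ therefore says that $D_x=[\Lambda,L_x]$ is a derivation. It has bidegree $(-1,1)$, and
\[
D_x\sigma=(n-1)x-nx=-x,\qquad D_xy=q(x,y)\bar\sigma,\qquad D_x\bar\sigma=0
\]
for $y\in H^{1,1}$. Thus $D_x$ acts on $H^2$ as $\bar\sigma\wedge x$.

The class $y\sigma^n\bar\sigma^{n-1}$ vanishes for reasons of type. Applying $D_x$ to it gives \eqref{eq.q}, so $q$ is real. By the two $\mathfrak{sl}_2$-actions, multiplication by $(\sigma\bar\sigma)^{n-1}$ is an isomorphism $H^{1,1}\to H^{2n-1,2n-1}$. Since \eqref{eq.pairing} is perfect, $q$ is non-degenerate.

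By conjugation, $\bar D_x=[\bar\Lambda,L_x]$ is a derivation which acts on $H^2$ as $\sigma\wedge x$. The operators $\sigma\wedge x$ and $\bar\sigma\wedge x$, for $x\in H^{1,1}$, generate $\so(H^2)$. Let $\mathscr G$ be generated by the exponentials of the nilpotent derivations $D_x$ and $\bar D_x$. These exponentials are unipotent, so they act trivially on the line $H^{4n}$.
\end{proof}

\subsection{The structure theorem}
A class $x\in H^2$ has the \emph{hard Lefschetz property} if $L_x^k\colon H^{2n-k}\to H^{2n+k}$ is an isomorphism for every $k\geq 0$. It then extends to a unique $\mathfrak{sl}_2$-triple $(L_x,h,\Lambda_x)$. Following \cite{LL}, we let $\mathfrak g\subset\operatorname{End}(H)$ be the Lie algebra generated by all these triples.

\begin{thm}\label{thm.main}
Let $\X$ be a projective hyperk\"ahler orbifold of dimension $2n$, and let $H=\Horb^*(\X)$.
\begin{enumerate}
\item[(i)] For every $x\in H^2$,
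\[
\int_\X x^{2n}=\binom{2n}{n}\Big(\frac{q(x,x)}2\Big)^n\int_\X(\sigma\bar\sigma)^n .
\]
\item[(ii)] The subring generated by $H^2$ is $\Sym H^2/(x^{n+1}:q(x,x)=0)$.
\item[(iii)] A class $x\in H^2$ has the hard Lefschetz property if and only if $q(x,x)\ne0$.
\item[(iv)] There is an isomorphism $\mathfrak g\cong\so(H^2\oplus U)$, where $U$ is a hyperbolic plane. After rescaling $q$, the form and the isomorphism are defined over $\Q$.
\item[(v)] The subalgebra $\so(H^2)$ acts by derivations. Hence $\Spin(H^2)$ acts on $H$ by graded ring automorphisms, extending its standard action on $H^2$. Its central element $-1$ acts on $H^k$ by $(-1)^k$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem.group}, the polynomial $\int_\X x^{2n}$ is $\SO(H^2)$-invariant, so it is a multiple of $q(x,x)^n$. Evaluating at $\sigma+\bar\sigma$ gives (i).

The non-zero isotropic vectors form one $\mathscr G$-orbit and $\sigma^{n+1}=0$. So the ring in (ii) maps onto the subring generated by $H^2$. For any non-degenerate form in at least three variables, the ring in (ii) is Gorenstein with socle in polynomial degree $2n$ \cite{Bog,LL}. The socle has non-zero image by (i), so the map is injective.

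If $x=s\sigma+t\bar\sigma$ with $st\ne0$, the two commuting copies of $\mathfrak{sl}_2$ show that $x$ has the hard Lefschetz property, with $\Lambda_x=s^{-1}\Lambda+t^{-1}\bar\Lambda$. Every non-isotropic class is $\mathscr G$-conjugate to such an $x$. An isotropic class has $x^{2n}=0$. This proves (iii).

For non-isotropic $x$, put $F_x=\frac12q(x,x)\Lambda_x$. This is a $\mathscr G$-equivariant rational function of $x$, and
\[
F_{s\sigma+t\bar\sigma}=t\Lambda+s\bar\Lambda .
\]
Since $b\ge3$, the group $\mathscr G$ is transitive on non-degenerate planes in $H^2$. So on each such plane, $F$ is linear and its values commute. A general pair of vectors spans such a plane. Therefore $F$ extends to a linear map on $H^2$, and $[F_x,F_y]=0$ for all $x,y$.

Next put
\[
E_{x,y}=[L_x,F_y]-\tfrac12q(x,y)h .
\]
This expression is bilinear and vanishes for $x=y$, so it depends only on $x\wedge y$. The operator $E_{\sigma,\bar\sigma}$ equals $(i-j)/2$ on $H^{i,j}$. It is a derivation which acts on $H^2$ as $\sigma\wedge\bar\sigma$. By equivariance and density, every $E_{x,y}$ is a derivation of degree zero which acts on $H^2$ as $x\wedge y$. The one-parameter group it generates consists of graded ring automorphisms preserving $q$. Both $L$ and $F$ are equivariant for such automorphisms, so
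\[
[E_{x,y},L_z]=L_{(x\wedge y)z},\qquad[E_{x,y},F_z]=F_{(x\wedge y)z}.
\]

Let $U$ have an isotropic basis $\xi,\eta$ with $q(\xi,\eta)=-1$. The relations above, together with the Jacobi identity, show that
\[
x\wedge\xi\mapsto L_x,\quad x\wedge\eta\mapsto F_x,\quad x\wedge y\mapsto E_{x,y},\quad2\,\eta\wedge\xi\mapsto h
\]
is a Lie algebra homomorphism from $\so(H^2\oplus U)$ onto $\mathfrak g$. Since $b+2\ge5$, the source is simple, and the homomorphism is an isomorphism.

By (i), $q^n$ is proportional to a rational polynomial. By unique factorization, $q$ is proportional to a rational form. If we use that form in the definitions of $F$, $E$ and $\wedge$, all the formulas remain valid and the isomorphism is rational. This proves (iv).

Finally, the derivations $E_{x,y}$ integrate to an action of the simply connected group $\Spin(H^2)$. Its element $-1$ is $\exp(2\pi\sqrt{-1}\,\sigma\wedge\bar\sigma)$, which acts on $H^{i,j}$ by $(-1)^{i-j}$. This proves (v).
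\end{proof}

For a manifold, the real form of $\mathfrak g$ is $\so(4,b-2)$. The same holds here after a twist of the real structure. For a class $\alpha$ on a sector of age $a$, put $\tau(\alpha)=(-1)^a\iota^*\bar\alpha$.

\begin{prop}
The map $\tau$ is an antilinear ring involution. On the real form of $H$ that it defines, $q$ has signature $(3,b-3)$ and $\mathfrak g$ is $\so(4,b-2)$.
\end{prop}

\begin{proof}
The form $\sigma$ identifies $L(m^{-1})(\T)$ with the dual of $L(m)(\T)$. By \eqref{eq.tw}, the involution $(m_1,m_2)\mapsto(m_2^{-1},m_1^{-1})$ of $I\times_\X I$ therefore takes $\T^{tw}$ to its dual. All fixed loci have even codimension, so the rank of $\T^{tw}$ has the parity of the sum of the three ages. By \eqref{eq.product} and supercommutativity, $\tau$ is multiplicative.

On $H^2(\X,\mathbb R)$, the form $q$ is a positive multiple of the Beauville--Bogomolov form, which has exactly three positive squares \cite[Section 5]{BL}. The twisted classes are orthogonal to this space. A twisted class $\sum c_Z1_Z$ is $\tau$-real when $c_{\iota Z}=-\bar c_Z$. By \eqref{eq.pairing} and \eqref{eq.q}, $q$ is negative definite on such classes.
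\end{proof}

\begin{example}\label{exam.k3}
Let $\X$ be the symmetric square of a projective K3 surface $S$, and let $\delta$ be the unit of the twisted sector. For $\alpha\in H^2(S)$ with $\int_S\alpha^2=k$, put $x=\alpha\otimes1+1\otimes\alpha$. Since $\delta^2$ is the class of the diagonal,
\[
2\int_\X(x+t\delta)^4=6k^2+24kt^2+c_2(S)\,t^4 .
\]
Theorem~\ref{thm.main}(i) says that this is a perfect square, that is, $c_2(S)=24$.
\end{example}

\section{Applications}\label{sec.appl}

\noindent{\bf Background hypotheses.} We keep the notation of Section~\ref{sec.llv} and let $X$ be the coarse space of $\X$.

\subsection{Terminalizations, Betti numbers and sectors}
By \cite{BCHM}, $X$ always has a $\Q$-factorial terminalization: a projective crepant birational morphism $Y\to X$ with $Y$ terminal and $\Q$-factorial.

\begin{corol}\label{cor.term}
For every such $Y$, the subrings of $H^*(Y,\C)$ and $\Horb^*(\X)$ generated in degree two are isomorphic as graded rings.
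\end{corol}

\begin{proof}
The variety $Y$ is primitive symplectic. By \cite[Section 5]{BL}, the first ring has the presentation in Theorem~\ref{thm.main}(ii) for a non-degenerate form on $H^2(Y,\C)$. It is therefore enough to show that $b_2(Y)=b$.

Both $X$ and $Y$ are $\Q$-factorial with rational singularities, so $b_2(Y)-b_2(X)$ is the number of exceptional divisors \cite[(12.1.6)]{KM}. These are the crepant exceptional divisors over $X$, and they correspond to the sectors of age one \cite{IR}.
\end{proof}

\begin{corol}\label{cor.betti}
Put $b_k=\dim\Horb^k(\X)$. Then $b_{2k}\ge\binom{b+k-1}{k}$ for $k\le n$, and $2^{\lfloor(b-1)/2\rfloor}$ divides $b_k$ for every odd $k$. If $\dim\X=4$, then $b\le23$.
\end{corol}

\begin{proof}
The inequality follows from Theorem~\ref{thm.main}(ii). For odd $k$, part (v) shows that all coordinates of all weights of $\so(H^2)$ on $H^k$ lie in $\frac12+\mathbb Z$. So the sign changes in the Weyl group act freely on these weights. They form a group of order $2^{\lfloor(b-1)/2\rfloor}$.

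The orbifold Hodge numbers $h^{i,j}$ are the stringy Hodge numbers of $X$ \cite{Yas}. Since $K_X$ is trivial, they satisfy
\[
\sum(-1)^{i+j}(i-n)^2h^{i,j}=\frac n6\sum(-1)^{i+j}h^{i,j}
\]
by \cite{Bat}. They also satisfy $h^{i,j}=h^{j,i}=h^{2n-i,j}$. For $n=2$, these relations give $b_4+b_3=46+10b$. Combined with $b_4\ge b(b+1)/2$, this gives $b\le23$.
\end{proof}

The last step is the argument used for manifolds in \cite{Gua}, and for the ordinary Betti numbers of orbifolds in \cite{FM}.

\begin{corol}\label{cor.meet}
If $Z$ is a sector of codimension two and $Z'$ is a sector of positive dimension, then the images of $Z$ and $Z'$ in $X$ meet.
\end{corol}

\begin{proof}
Put $x=1_Z+1_{\iota Z}$. By \eqref{eq.q}, $q(x,x)>0$. If the images are disjoint, then $L_x$ annihilates $H(Z')$. The operators $\Lambda=F_{\bar\sigma}$ and $\bar\Lambda=F_\sigma$ preserve $H(Z')$, so $F_x=[[L_x,\Lambda],\bar\Lambda]$ annihilates it too. Hence so does $[L_x,F_x]=\frac12q(x,x)h$. But $h(1_{Z'})=-(\dim Z')\,1_{Z'}\ne0$.
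\end{proof}

\subsection{A Hurwitz formula}
Let a finite group $G$ act faithfully on an abelian variety $A$ of dimension $2n$, and suppose that $\X=[A/G]$ is hyperk\"ahler. For a subvariety $Z$ of pure dimension $2m$, put
\[
\vol(Z)=\frac1{(m!)^2}\int_Z(\sigma\bar\sigma)^m,
\]
and scale $\sigma$ so that $\vol(A)=1$. Let $\mathscr R\subset G$ be the set of elements whose fixed locus is non-empty of codimension two.

\begin{corol}\label{cor.hurwitz}
For every conjugation-invariant function $c\colon\mathscr R\to\C$,
\[
\sum_{\substack{s_1,\dots,s_{2n}\in\mathscr R\\ s_1\cdots s_{2n}=1}}\chi\big(A^{s_1,\dots,s_{2n}}\big)\prod_{i}c(s_i)
=(2n)!\,\Big(\frac1{2n}\sum_{s\in\mathscr R}c(s)c(s^{-1})\vol(A^s)\Big)^{n}.
\]
Here the Euler characteristic $\chi$ of a fixed locus is its number of points if it is finite, and is zero otherwise.
\end{corol}

\begin{proof}
Put $x=\sum_sc(s)1_{A^s}\in H^2$. For a tuple $\mathbf s$ in the sum, the class \eqref{eq.tw} on $A^{\mathbf s}$ is trivial of rank $\dim A^{\mathbf s}$. Hence the left-hand side is $|G|\int_\X x^{2n}$. We have $|G|\int_\X(\sigma\bar\sigma)^n=(n!)^2$, and \eqref{eq.q} gives
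\[
q(x,x)=\frac1n\sum_sc(s)c(s^{-1})\vol(A^s).
\]
Now apply Theorem~\ref{thm.main}(i).
\end{proof}

\begin{example}
Let $G$ be an irreducible Weyl group of rank $n\geq2$ with coroot lattice $Q^\vee$, and let $A=J\otimes Q^\vee$ for an abelian surface $J$.

In type $A_n$, each transitive factorization has $(n+1)^4$ fixed points, and the right-hand side for $c=1$ is $(2n)!\,(n+1)^{n+2}$. We recover Hurwitz's count $(2n)!\,(n+1)^{n-2}$ of the transitive factorizations of the identity into $2n$ transpositions. Related uniform formulas for well-generated complex reflection groups were found by Douvropoulos, Lewis and Morales \cite{DLM}.

In type $G_2$ there is no symplectic resolution \cite{GK}. Let $c$ take the value $x$ on the reflections in short roots and $y$ on the reflections in long roots. The fixed loci of these reflections have volumes $4/3$ and $12$, so the right-hand side is $24(x^2+9y^2)^2$. The factorizations with finite fixed locus are as follows.
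\[
\begin{array}{lccc}
\text{subgroup generated}&\text{number}&\text{fixed points}&\text{weight}\\ \hline
\text{short }A_2&24&1&x^4\\
\text{long }A_2&24&81&y^4\\
A_1\times A_1&18&16&x^2y^2\\
G_2&144&1&x^2y^2
\end{array}
\]
Their total is $24x^4+432x^2y^2+1944y^4$, in agreement with the corollary.
\end{example}

\end{document}
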